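\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,indentfirst}
\usepackage[english]{babel}
\usepackage{hyperref}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title[Toroidal compactifications with $\overline{c}_{2}=1$]{A short proof of the
uniqueness of Hirzebruch's toroidal compactification with $\overline{c}_{2}=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{headings}

\begin{abstract}
We give a short proof of Di Cerbo's theorem that exactly one smooth toroidal
compactification of a complex hyperbolic surface has Euler number one and is not
birational to a bi-elliptic surface. The main step is to find an exceptional curve
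meeting the boundary four times. The Hodge index theorem then determines the Kodaira
dimension, and the remaining case reduces to the equation $|\alpha|=|1-\alpha|=1$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The volume of a complex hyperbolic surface is proportional to its Euler number, so
the search for the smallest such surfaces is a problem about Chern numbers. For compact
surfaces the least Euler number is three. It is attained by the fake projective planes,
which were enumerated by Prasad--Yeung \cite{PY} and Cartwright--Steger \cite{CS}.

For surfaces with cusps the least Euler number is one. An example is obtained from
four elliptic curves through a point of an Abelian surface. This configuration is due to
Hirzebruch \cite{Hir}, and Holzapfel \cite{Hol86} identified the resulting open surface
as a Picard modular surface. The main theorem of Di Cerbo's paper \cite{DiC} says that
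there is no other smooth toroidal compactification of Euler number one, apart from those
birational to bi-elliptic surfaces. Di Cerbo and Stover \cite{DS18} later revised the
proof and found that there are four bi-elliptic examples.

The goal of this paper is to give a simpler proof of Di Cerbo's theorem. The proofs in
\cite{DiC} and \cite{DS18}, which are the only ones we know, treat each Kodaira dimension
separately. They use the canonical bundle formula and two base change arguments for
elliptic fibrations, a division according to the number of cusps, theta functions to
exclude a list of singular curves, and an inspection of elliptic curves according to their
automorphism groups. None of these is needed here. We show instead that some exceptional
curve has intersection number four with the boundary, and that its contraction has
numerically trivial canonical class. This also covers a point in the ruled case where the
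earlier arguments seem to us incomplete, see Section \ref{conclusion}.

Several ingredients come from earlier work. Lemma \ref{schwarz} is a special case of the
relative proportionality principle \cite{BHH}, \cite{MVZ}, and is stated for exceptional
curves by Di Cerbo and Stover in \cite[Section 2]{DS19}. We include its proof. They also
show that, on a compactification birational to an Abelian or bi-elliptic surface, every
exceptional curve meets the boundary four times; we argue in the opposite direction. The
use of Noether's formula to compute the self-intersection of the boundary appears in
Deraux--Stover \cite[Section 2]{DeS}. The involution in Lemma \ref{ruled} is classical,
and Laface and Ugaglia \cite{LU} consider it on the same blown-up surface in their study
of effective cones. Finally, elliptic configurations on Abelian surfaces were studied by
Holzapfel \cite{Hol04}, and Kasparian and Holzapfel \cite{KH} characterized Hirzebruch's
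configuration among the arithmetic ones.

The paper is organized as follows. Section \ref{prelim} lists the results we quote and
states the theorems. In Section \ref{different} we prove that the compactification is an
Abelian or bi-elliptic surface blown up once. Section \ref{zero} deals with the Abelian
case, and Section \ref{conclusion} completes the proof.

\subsection{Preliminaries and main results}\label{prelim}

We realize the complex hyperbolic plane as
\[
\mathcal{H}^{2}=\{(z,u)\in\cc^{2}: h>0\},\qquad h=\operatorname{Im}u-|z|^{2}.
\]
The K\"ahler form $\omega=-2i\partial\overline{\partial}\log h$ has holomorphic sectional
curvature $-1$ and is invariant under all biholomorphisms. Its volume form is a constant
multiple of $h^{-3}$ times the Euclidean one.

Let $\Gamma\subset\mathrm{PU}(2,1)$ be a torsion free non-uniform lattice whose parabolic
elements have no rotational part. By a \emph{toroidal compactification} we mean the pair
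$(X,D)$ attached to such a lattice in \cite{AMRT} and \cite{Mok}. Here $X$ is a smooth
projective surface, $X\setminus D=\mathcal{H}^{2}/\Gamma$, and $D=\sum_{i}D_{i}$ is a
nonempty disjoint union of smooth elliptic curves with $D_{i}^{2}<0$. By construction, if
a cusp is placed at infinity, then for a suitable $a>0$ the functions
\begin{align}\label{cusp}
z,\quad v=e^{iau}
\end{align}
are local coordinates on $X$ along the corresponding component of $D$, which is given by
$v=0$.

Adjunction gives $K_{X}\cdot D_{i}=-D_{i}^{2}$, and $D$ has Euler number zero. The
logarithmic Chern numbers are therefore
\[
\overline{c}_{1}^{2}=(K_{X}+D)^{2}=K_{X}^{2}-D^{2},\qquad \overline{c}_{2}=c_{2}(X).
\]
They satisfy $\overline{c}_{1}^{2}=3\overline{c}_{2}$ by \cite{Mum}.

An \emph{exceptional curve} is a smooth rational curve of self-intersection $-1$, and
$\equiv$ denotes numerical equivalence. We use the following parts of the classification
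of minimal projective surfaces $Y$, see \cite[Chapter VI]{BHPV}.
\begin{itemize}
\item If $\kappa(Y)=-\infty$, then $Y$ is $\pp^{2}$ or a $\pp^{1}$-bundle over a curve.
\item If $\kappa(Y)\geq0$, then $K_{Y}$ is nef, $K_{Y}^{2}\geq0$ and $c_{2}(Y)\geq0$.
\item If $K_{Y}\equiv0$ and $c_{2}(Y)=0$, then $Y$ is Abelian or bi-elliptic.
\end{itemize}
We also need Atiyah's description of the elliptic ruled surface with negative invariant,
see \cite{Ati} and \cite[Theorems V.2.12 and V.2.15]{Har}.

\begin{fact}\label{atiyah}
Let $Y$ be a $\pp^{1}$-bundle over an elliptic curve $B$, all of whose sections have
positive self-intersection. Then $Y$ is isomorphic to the symmetric square $S^{2}B$, ruled
by the sum map $\{x,y\}\mapsto x+y$.
\end{fact}

As in \cite{DiC}, existence is deduced from the uniformization theorem of Kobayashi
\cite{Kob} and Tian--Yau \cite{TY}. See also \cite[Section 2]{DS19}.

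\begin{fact}\label{uniform}
Let $D\neq0$ be a disjoint union of smooth elliptic curves on a smooth projective surface
$X$. Assume that $(K_{X}+D)^{2}=3c_{2}(X)>0$ and that $(K_{X}+D)\cdot G>0$ for every
irreducible curve $G\not\subset D$. Then $(X,D)$ is a toroidal compactification.
\end{fact}

To state the main result, let $\tau=e^{\pi i/3}$. In the product
$\cc/\zz[\tau]\times\cc/\zz[\tau]$, with coordinates $(w,z)$, consider the four curves
\begin{align}\label{config}
w=0,\qquad z=0,\qquad w=z,\qquad w=\tau z.
\end{align}
\emph{Hirzebruch's pair} consists of the blow up of this product at the origin, together
with the sum of the proper transforms of these curves.

\begin{main}[Di Cerbo]\label{primo}
Up to isomorphism, there is exactly one toroidal compactification $(X,D)$ with
$3\overline{c}_{2}=\overline{c}_{1}^{2}$ and $\overline{c}_{2}=1$ such that $X$ is not
birational to a bi-elliptic surface. It is Hirzebruch's pair.
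\end{main}

Combined with \cite{Hol86}, this has the following consequence, also noted in \cite{DiC}.

\begin{main}\label{secondo}
If $(X,D)$ is as in Theorem \ref{primo}, then $X\setminus D$ is the quotient of
$\mathcal{H}^{2}$ by an arithmetic lattice.
\end{main}

\section{The case $\kappa\neq0$}\label{different}

In this section and the next, $(X,D)$ is a toroidal compactification with
$\overline{c}_{2}=1$ and $\overline{c}_{1}^{2}=3$. We first compute its numerical
invariants, whatever the Kodaira dimension may be.

\begin{lemma}\label{numbers}
We have $D^{2}=-4$, and $X$ is the blow up at one point of a minimal surface $Y$ with
$K_{Y}^{2}=c_{2}(Y)=0$. If $\kappa(X)=-\infty$, then $Y$ is a $\pp^{1}$-bundle over an
elliptic curve.
\end{lemma}

\begin{proof}
Let $Y$ be a minimal model of $X$. If $Y$ is ruled over a curve of genus $g$, then its
Chern numbers are $8(1-g)$ and $4(1-g)$. Moreover $g\leq1$, because the elliptic curve
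$D_{1}$ cannot lie in a fiber. Hence $K_{Y}^{2}\geq0$ and $c_{2}(Y)\geq0$ in all cases. By
Noether's formula their sum is a birational invariant divisible by $12$, and
\[
K_{Y}^{2}+c_{2}(Y)=K_{X}^{2}+c_{2}(X)=4+D^{2}<4.
\]
So $K_{Y}^{2}=c_{2}(Y)=0$ and $D^{2}=-4$, and $g=1$ in the ruled case. As $c_{2}(X)=1$,
exactly one point is blown up.
\end{proof}

Let $E$ be any exceptional curve on $X$, let $\pi:X\to Y$ be its contraction, and put
$C_{i}=\pi(D_{i})$ and $C=\sum_{i}C_{i}$. Since $\pi^{*}K_{Y}=K_{X}-E$ and
$\pi^{*}C=D+(D\cdot E)E$, Lemma \ref{numbers} gives
\begin{align}\label{key}
K_{Y}^{2}=c_{2}(Y)=0,\qquad K_{Y}\cdot C=4-D\cdot E,\qquad C^{2}=(D\cdot E)^{2}-4.
\end{align}
This leads to the criterion on which the proof is based.

\begin{lemma}\label{hodge}
If an exceptional curve $E$ satisfies $D\cdot E=4$, then its contraction $Y$ is an Abelian
or bi-elliptic surface.
\end{lemma}

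\begin{proof}
By \eqref{key} we have $C^{2}>0$ and $K_{Y}\cdot C=K_{Y}^{2}=0$. The Hodge index theorem
gives $K_{Y}\equiv0$. In particular $Y$ is minimal, and we know that $c_{2}(Y)=0$.
\end{proof}

To find such a curve, we use the following known consequence of the Schwarz lemma.

\begin{lemma}\label{schwarz}
Every exceptional curve $E$ satisfies $D\cdot E\geq4$. Equality holds if $E$ is transverse
to $D$ and $E\setminus D$ is totally geodesic in $X\setminus D$.
\end{lemma}

\begin{proof}
Put $m=D\cdot E$ and $E^{\circ}=E\setminus D$. We first compute the area of $E^{\circ}$.
In the coordinates \eqref{cusp}, the form $dz\wedge du=(ia)^{-1}dz\wedge dv/v$ is a local
frame of $K_{X}+D$. In the metric induced by $\omega$, its squared norm is a constant
times $h^{3}$, and the Chern form of this metric on $X\setminus D$ is
$\frac{3}{4\pi}\omega$. If $t$ is a coordinate on $E$ centered at a point of $D$, then
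$h|_{E}$ is a positive multiple of $-\log|t|$ plus a smooth function. So the integral of
$|d\log h|$ over the circle $|t|=\varepsilon$ is $O(1/|\log\varepsilon|)$. When we compare
with a smooth metric on $K_{X}+D$ by Stokes' theorem, the boundary terms therefore tend
to zero, and
\[
\int_{E^{\circ}}\omega=\frac{4\pi}{3}(K_{X}+D)\cdot E=\frac{4\pi}{3}(m-1).
\]

Next, $E^{\circ}$ is a sphere with $r\leq m$ punctures. It is hyperbolic, because its
universal cover has a nonconstant holomorphic map to the ball, and its Poincar\'e metric
has area $2\pi(r-2)$. By the Gauss equation, the metric induced by $\omega$ on $E^{\circ}$
has curvature at most $-1$. By the Ahlfors--Schwarz lemma \cite{Ahl}, it is then bounded
above by the Poincar\'e metric. Thus
\[
\frac{4\pi}{3}(m-1)\leq2\pi(r-2)\leq2\pi(m-2),
\]
which gives $m\geq4$. If $E^{\circ}$ is totally geodesic, the induced metric is complete
of curvature $-1$, so it is the Poincar\'e metric. If $E$ is transverse to $D$, then
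$r=m$. Under both assumptions the two inequalities are equalities, and $m=4$.
\end{proof}

On a ruled surface, a totally geodesic exceptional curve is supplied by a symmetry.

\begin{lemma}\label{ruled}
We have $\kappa(X)\geq0$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{numbers}, $X$ is ruled over an elliptic curve $B$ with a single
singular fiber $E+E'$, where $E$ and $E'$ are exceptional curves and $E\cdot E'=1$.
Contracting either of them gives a $\pp^{1}$-bundle. A section of $X\to B$ meets exactly
one of the two, so its images in the two bundles have self-intersections differing by
one. After relabeling, we may assume that the contraction $Y$ of $E$ has a section of odd
self-intersection. The same is then true of every section of $Y$, since any two differ
numerically by an integer multiple of a fiber $F$.

We claim that $Y\simeq S^{2}B$. By Fact \ref{atiyah}, it is enough to exclude a section
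$\Sigma$ with $\Sigma^{2}\leq-1$. For such a section, adjunction gives
$2\Sigma\equiv-K_{Y}+(\Sigma^{2})F$, and so
\[
2\Sigma\cdot C_{i}\leq-(K_{Y}+F)\cdot C_{i}=-(K_{X}+E')\cdot D_{i}
=D_{i}^{2}-E'\cdot D_{i}<0
\]
for every $i$. Then $C$ is the smooth curve $\Sigma$ and $D\cdot E\leq1$, contrary to
Lemma \ref{schwarz}. The claim follows.

The translations of $B$ permute the fibers of $S^{2}B$ transitively. We may therefore
assume that the blown-up point lies on the fiber over $0$, which consists of the pairs
$\{x,-x\}$. This fiber is fixed pointwise by the involution
\[
\{x,y\}\longmapsto\{-x,-y\}.
\]
Hence the involution lifts to an involution $\iota$ of $X$ which preserves $E$ and fixes
$E'$ pointwise. The classes $K_{X},E,E'$ have intersection matrix of determinant $4$, so
they span the three-dimensional space $\mathrm{NS}(X)\otimes\qq$. Thus $\iota$ acts
trivially on this space. It follows that $\iota(D_{i})\cdot D_{i}=D_{i}^{2}<0$, and so
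$\iota(D_{i})=D_{i}$ for every $i$.

Consequently $\iota$ restricts to a biholomorphism, hence an isometry, of $X\setminus D$.
The curve $E'\setminus D$ is a component of its fixed locus, so it is totally geodesic.
Moreover, each $D_{i}\to B$ is a nonconstant map of elliptic curves and is therefore
unramified, so $D$ is transverse to $E'$. Lemma \ref{schwarz} gives $D\cdot E'=4$, and
Lemma \ref{hodge} then gives $\kappa(X)=0$. This is a contradiction.
\end{proof}

The remaining Kodaira dimensions are handled together.

\begin{proposition}\label{reduction}
The surface $X$ is an Abelian or bi-elliptic surface blown up at one point.
\end{proposition}

\begin{proof}
By Lemmas \ref{numbers} and \ref{ruled}, there is an exceptional curve $E$ whose
contraction $Y$ has nef canonical class. By \eqref{key} we have
$4-D\cdot E=K_{Y}\cdot C\geq0$. Lemma \ref{schwarz} forces $D\cdot E=4$, and Lemma
\ref{hodge} applies.
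\end{proof}

\section{The case $\kappa=0$}\label{zero}

It remains to identify the pair when the minimal model is Abelian. Singular curves do not
arise here, because holomorphic maps between complex tori are affine.

\begin{lemma}\label{abelian}
If $X$ is the blow up of an Abelian surface $Y$ at one point, then $(X,D)$ is isomorphic
to Hirzebruch's pair.
\end{lemma}

\begin{proof}
Take the blown-up point as the origin of $Y$. The map $D_{i}\to Y$ is affine, so its image
$C_{i}$ is a translate of a one-dimensional subtorus. In particular $C_{i}$ is smooth and
$C_{i}^{2}=0$. Since $D_{i}^{2}<0$, the curve $C_{i}$ passes through the origin, and
$D_{i}^{2}=-1$. As $D^{2}=-4$, there are exactly four of these subtori. For $i\neq j$ we
have $C_{i}\cdot C_{j}=D_{i}\cdot D_{j}+1=1$, so $C_{i}\cap C_{j}=\{0\}$.

Addition $C_{1}\times C_{2}\to Y$ is then injective, hence an isomorphism, and each of
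$C_{3}$ and $C_{4}$ projects isomorphically onto both factors. Use $C_{3}$ to identify the
two factors with a single curve $T=\cc/\Lambda$. In $Y=T\times T$ the four curves become
\[
w=0,\qquad z=0,\qquad w=z,\qquad w=\alpha z,
\]
where multiplication by $\alpha\in\cc$ is an automorphism of $T$. Multiplication by
$1-\alpha$ is an automorphism too, because $C_{3}\cap C_{4}=\{0\}$. Automorphisms of $T$
preserve area, so
\[
|\alpha|=|1-\alpha|=1,
\]
that is, $\alpha=\tau^{\pm1}$. After exchanging $w$ and $z$ if necessary, $\alpha=\tau$.
Finally, $\Lambda$ is a torsion free module of rank one over the principal ideal domain
$\zz[\tau]$, so we can rescale it to be $\zz[\tau]$. This is the configuration
\eqref{config}.
\end{proof}

\section{Proof of the main theorem and conclusions}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{primo}]
Uniqueness follows from Proposition \ref{reduction} and Lemma \ref{abelian}.

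For existence, let $(X,D)$ be Hirzebruch's pair and let $E$ be the exceptional curve of
the blow up. Since $\tau$ and $1-\tau=\tau^{-1}$ are units of $\zz[\tau]$, any two of the
curves \eqref{config} meet only at the origin, and they do so transversally. So $D$
consists of four disjoint smooth elliptic curves of self-intersection $-1$. We have
$K_{X}=E$ and
\[
c_{2}(X)=1,\qquad (K_{X}+D)^{2}=3,\qquad (K_{X}+D)\cdot E=3.
\]
Let $G$ be an irreducible curve not contained in $E\cup D$. Its image in the product
surjects onto one of the factors, and so it meets $\{w=0\}\cup\{z=0\}$. Hence $G$ meets
$E\cup D$, and $(K_{X}+D)\cdot G=(E+D)\cdot G>0$. By Fact \ref{uniform}, $(X,D)$ is a
toroidal compactification. Its minimal model is Abelian, so it is not birational to a
bi-elliptic surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{secondo}]
By Theorem \ref{primo}, $(X,D)$ is Hirzebruch's pair. Holzapfel \cite{Hol86} proved that
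for this pair $X\setminus D$ is a Picard modular surface, which is an arithmetic quotient
of $\mathcal{H}^{2}$.
\end{proof}

We end by explaining why Lemma \ref{ruled} does not follow the earlier treatments of the
ruled case. The argument in \cite{DiC} uses that the proper transform of the fiber through
the blown-up point meets $D$ at most once. However, $C$ may also meet that fiber away from
the blown-up point. The argument in the arXiv version of \cite[Lemma 3.3]{DS18} draws a
contradiction from the fact that the unramified map $D_{i}\to B$ factors through a
singular curve. Such a factorization is possible in itself. For instance, if an elliptic
function $f$ on $B$ is not invariant under any translation of order two, then
$x\mapsto(2x,f(x))$ is the normalization of a singular curve in $B\times\pp^{1}$, and it
is unramified over $B$. The involution argument makes no assumption on the singularities
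of $C$ or on the number of cusps, and it confirms the conclusion of both papers.

\end{document}
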